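\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Curvature Equations under the Serrin Condition]
{A Short Existence Proof for Curvature Equations under the Serrin Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Lira and Cruz on the classical
solvability of the Dirichlet problem for general curvature equations in
Riemannian manifolds. The boundary estimates for second derivatives rest on one
application of the maximum principle, to the length of the tangential gradient
divided by an affine function of the normal derivative. Two structure conditions
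of the original theorem turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $(M^n,\sigma)$, $n\ge2$, be a complete Riemannian manifold and let
$\Omega\subset M$ be a bounded connected domain. This paper concerns the
Dirichlet problem
\begin{equation}\label{DP}
F[u]=f(\kappa[u])=\Psi(x,u)\quad\text{in }\Omega,\qquad
u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
in which $\kappa[u]$ lists the principal curvatures of the graph
$\Sigma\subset M\times\mathbb R$ of $u$ with respect to the upward normal. The
model functions $f$ are $(S_k/S_l)^{1/(k-l)}$, $0\le l<k$, where $S_k$ is the
$k$-th elementary symmetric function.

In Euclidean space the mean curvature case is due to Serrin \cite{Se}.
Caffarelli, Nirenberg and Spruck \cite{CNS5} treated a general class of $f$ on
strictly convex domains with constant boundary values. Arbitrary boundary values
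were reached by Ivochkina \cite{Iv} for $S_k$, and by Ivochkina, Lin and
Trudinger \cite{ILT} for the quotients. Their boundary estimates use inequalities
special to these functions; see \cite{Cr,HM} for later treatments of such cases.
For general $f$, Trudinger \cite{Tr1} found Lipschitz viscosity solutions, and
Sheng, Urbas and Wang \cite{SUW} proved interior curvature bounds. The main
theorem of de Lira and Cruz \cite{LC} asserts classical solvability for general
$f$, $\varphi$ and $M$. Our purpose is to give it a short and complete proof.

Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone with vertex at
the origin that contains the positive cone. Let
$f\in C^2(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric, and write
$f_i=\partial f/\partial\kappa_i$ and $\Psi_0=\inf\Psi$. We assume that
\begin{gather}
f\text{ is concave and }f_i>0\text{ in }\Gamma,\label{f1}\\
\textstyle\sum f_i\kappa_i>0\ \text{ where }f=\Psi_0,\label{f2}\\
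f<\Psi_0\ \text{ on }\partial\Gamma,\qquad
\Psi<\textstyle\sup_\Gamma f\ \text{ on }\overline\Omega\times\mathbb R.
\label{f3}
\end{gather}
We call $u\in C^2(\overline\Omega)$ \emph{admissible} if $\kappa[u]\in\Gamma$
everywhere. Let $\kappa'$ denote the principal curvatures of $\partial\Omega$ for
the inner normal. The \emph{Serrin condition} is
\begin{equation}\label{serrin}
f(\kappa'(y),0)\ge\Psi(y,\varphi(y))\qquad\text{for all }y\in\partial\Omega .
\end{equation}
By \eqref{f3}, it places $(\kappa',0)$ in a compact subset of $\Gamma$.

\begin{theorem}\label{main}
Let $0<\alpha<1$, $\partial\Omega\in C^{4,\alpha}$,
$\varphi\in C^{4,\alpha}(\overline\Omega)$ and
$\Psi\in C^{2,\alpha}(\overline\Omega\times\mathbb R)$, with $\Psi>0$ and
$\Psi_t\ge0$. Assume \eqref{f1}--\eqref{serrin}. Suppose that some
$\chi\in C^2(\overline\Omega)$ has positive definite Hessian, and that some
admissible $\underline u$ satisfies $F[\underline u]\ge\Psi(x,\underline u)$.
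Then \eqref{DP} has exactly one admissible solution $u$. It belongs to
$C^{3,\beta}(\overline\Omega)\cap W^{4,p}_{\rm loc}(\Omega)$ for all $\beta<1$
and $p<\infty$, and to $C^{4,\alpha}(\overline\Omega)$ if
$f\in C^{2,\alpha}_{\rm loc}(\Gamma)$.
\end{theorem}

This is Theorem 1 of \cite{LC}, with weaker hypotheses and one necessary
correction. The correction is that $u\in C^{4,\alpha}$ is claimed there for every
$f\in C^2$, which is false by Remark \ref{example}. As for the hypotheses,
\cite{LC} assumes all of ours except $\Psi<\sup f$. That inequality follows from
its assumption $\sum f_i\ge c_0>0$ on $\{\inf\Psi\le f\le\sup\Psi\}$, by
integration along the diagonal. We do not need its two further conditions
\[
f_i\ge c_0\ \text{ if }\kappa_i<0,\qquad (f_1\cdots f_n)^{1/n}\ge c_0 .
\]
The second fails for the quotients with $1\le l<k<n$, as one sees by letting one
curvature tend to infinity on a level set. Theorem \ref{main} covers these
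quotients. We do not consider Theorem 2 of \cite{LC}, a variant without the
Serrin condition.

The difficulty lies in the mixed second derivatives at the boundary. The argument
in the arXiv version of \cite{LC} uses a vector field $\eta$ equal to the
gradient of $u$ on $\partial\Omega$, and treats two derivatives of $\eta$ as
bounded. These derivatives contain the quantity being estimated, so that step has
to be replaced. We apply the maximum principle, on a whole collar of
$\partial\Omega$, to
\[
\frac{|D'(u-\varphi)|}{\Lambda+u_\nu},
\]
where $D'$ is the tangential gradient, $\nu$ is the inner normal and $\Lambda$ is
a constant. At a maximum point, the denominator makes the size of the numerator
force a negative principal curvature. The convexity of the norm turns this
curvature into a term that absorbs all errors. With one more component in the
numerator, the same computation serves for the double normal derivative. We have
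not found this argument in the literature.

The other steps are also shorter than in \cite{LC}. Both boundary gradient
barriers come from the first variation of the cylinder
$\partial\Omega\times\mathbb R$, so no minimal graph has to be constructed. The
gradient bound takes a few lines, and the global curvature bound is a single
computation instead of two cases.

Several ideas are borrowed. Extracting positive terms from a convex function of
the tangential derivatives, and then exponentiating, is Ivochkina's device
\cite{Iv}. The choice of an extremal boundary point for the double normal
estimate is Trudinger's \cite{Tr2}. Logarithmic barriers appear in \cite{Se,Tr1},
and barriers quadratic in the distance in \cite{CNS3,Gu}. The test function of
Section \ref{s4} is of the kind used in \cite{CNS5,Ko}. That of Section \ref{s6}
is the one in \cite{LC}, which derives from \cite{CNS5}, and our handling of its
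third order terms condenses that of \cite{SUW}. Parts (a)--(c) of Lemma \ref{alg}
are essentially in Yuan \cite{Yu}. All of these steps are proved below.

Section \ref{s2} collects the algebra and the basic formulas. Sections \ref{s3}
and \ref{s4} contain the $C^1$ estimate, and Sections \ref{s5} and \ref{s6} the
$C^2$ estimate. Existence is proved in Section \ref{s7}.

\section{Preliminaries}\label{s2}

The letters $c$ and $C$ denote positive constants that depend only on the data.
Call a symmetric matrix $A$ admissible if its eigenvalues $\kappa$ lie in
$\Gamma$, and put $F(A)=f(\kappa)$. We use the following standard facts
\cite{An,Ba,CNS3}. The admissible matrices form an open convex set, on which $F$
is increasing, concave and $C^2$. Moreover $F$ is $C^{2,\alpha}_{\rm loc}$ if $f$
is. At a diagonal matrix, $DF=\operatorname{diag}(f_1,\dots,f_n)$, with
$f_i\ge f_j$ when $\kappa_i\le\kappa_j$, and
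\begin{equation}\label{D2F}
D^2F(\eta,\eta)=\sum_{i,j}f_{ij}\eta_{ii}\eta_{jj}
+\sum_{i\ne j}\frac{f_i-f_j}{\kappa_i-\kappa_j}\,\eta_{ij}^2 ,
\end{equation}
the quotients being read as limits when $\kappa_i=\kappa_j$.

Let $\Psi_1=\max_x\Psi(x,\max\varphi)$ and
$\Gamma_\Psi=\{\Psi_0\le f\le\Psi_1\}$. By \eqref{f3}, $\Psi_1<\sup f$, and the
subset $\{f\ge\Psi_0\}$ of $\Gamma$ is closed in $\mathbb R^n$. For
$\kappa\in\Gamma$ put
\[
T=\sum f_i,\qquad P=\sum f_i\kappa_i,\qquad Q=\sum f_i\kappa_i^2,
\]
and let $m$ be the least positive integer such that $\kappa_i\ge-m$ for all $i$.

\begin{lemma}\label{alg}
{\rm (a)} If $f(\kappa),f(\mu)\ge\Psi_0$, then $f(s\mu)>\Psi_0$ for $s>1$,
$Df(\kappa)\cdot\mu\ge0$, and $\sum\mu_i>0$. In particular $P\ge0$, and
$f(s\kappa)$ is nondecreasing for $s\ge1$.

For $\kappa\in\Gamma_\Psi$ the following also hold.
\begin{itemize}
\item[(b)] $1+P\le CT$.
\item[(c)] If $\kappa_i<0$, then $f_i\ge cT$.
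\item[(d)] For each $\varepsilon>0$ there is $C_\varepsilon\ge1$ such that
$f_i\kappa_i\le\varepsilon mT$ whenever $\kappa_i\ge C_\varepsilon m$. Hence
$f_i|\kappa_i|\le m(\varepsilon T+C_\varepsilon f_i)$ for every $i$.
\item[(e)] If $m\ge2$, then two different indices $i$ satisfy $f_i\ge cT$ and
$|\kappa_i|\ge cm$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mathbf 1=(1,\dots,1)$ and fix $R$ with $f(R\mathbf 1)>\Psi_1$.

(a) By \eqref{f2}, $s\mapsto f(s\mu)$ has positive derivative wherever it equals
$\Psi_0$. It therefore exceeds $\Psi_0$ for $s>1$. Concavity gives
$\Psi_0\le f(\kappa)+Df(\kappa)\cdot(s\mu-\kappa)$, and letting $s\to\infty$ we
get $Df(\kappa)\cdot\mu\ge0$. Applied to $R\mathbf 1$ and
$2\mu-\varepsilon\mathbf 1$ with $\varepsilon$ small, this shows $\sum\mu_i>0$.

(b) By concavity, $RT-P\ge f(R\mathbf 1)-\Psi_1>0$.

(c) Order all vectors increasingly, so that $f_1\ge\dots\ge f_n$ and $f_1\ge T/n$.
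For each $i$ for which it is possible, fix one $\mu\in\Gamma_\Psi$ with
$\mu_i<0$. By (a), $0\le\sum f_j\mu_j\le-f_1|\mu_1|+nf_i\mu_n$.

(d) Otherwise there are $\kappa^k\in\Gamma_\Psi$ with $\kappa^k_1/m_k\to\infty$
and $f_1\kappa_1^k>\varepsilon m_kT$, where $f_1$ and $T$ are taken at
$\kappa^k$. After passing to a subsequence, the integers $m_k$ are nondecreasing,
$f(\kappa^k)$ converges, and each $\kappa_i^k/m_k$ converges in $[-1,\infty]$.
Given $\delta>0$, take $j$ large and then $k$ much larger. The vector
$\mu=(m_k/m_j)\kappa^j$ satisfies
\[
\mu_1\le\tfrac12\kappa_1^k,\qquad \mu_i\le\kappa_i^k+\delta m_k,\qquad
f(\mu)\ge f(\kappa^j)\ge f(\kappa^k)-\delta .
\]
Concavity at $\kappa^k$ gives $-\delta\le-\frac12f_1\kappa_1^k+\delta m_kT$. By
(b) this implies $\varepsilon\le C\delta$, which is false for small $\delta$.

(e) The smallest entry has $\kappa_j\le-m/2$ and $f_j\ge T/n$. Since $P\ge0$,
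another entry has $f_i\kappa_i\ge mT/(2n^2)$. Then $\kappa_i\ge m/(2n^2)$, and
(d) with $\varepsilon=1/(4n^2)$ gives $f_i\ge cT$.
\end{proof}

From here through Section \ref{s6},
$u\in C^3(\overline\Omega)\cap W^{4,p}_{\rm loc}(\Omega)$, $p>n$, is an
admissible solution of \eqref{DP}, and $\Psi$ need only be $C^2$. The mean
curvature of $\Sigma$ is positive by (a), so $u$ has no interior maximum. Hence
$u\le\max\varphi$ and $\kappa[u]\in\Gamma_\Psi$.

Let $D$, $\bar\nabla$ and $\nabla$ be the connections of $M$,
$M\times\mathbb R$ and $\Sigma$. Functions and vector fields on $M$ are extended
to $M\times\mathbb R$ independently of the height $t$. Let $d$ be the distance to
$\partial\Omega$, and let $\nu=Dd$ near $\partial\Omega$. The upward normal of
$\Sigma$ is
\[
N=\tau(\partial_t-Du),\qquad \tau=\ip{N}{\partial_t}=(1+|Du|^2)^{-1/2}.
\]
The shape operator is $A=-\bar\nabla N$, and the second fundamental form is
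$h=\tau D^2u$. In an orthonormal frame $e_i$ with $Ae_i=\kappa_ie_i$ we set
\[
Lw=\sum f_i\nabla^2w(e_i,e_i),\qquad \|\zeta\|^2=\sum f_i\ip{\zeta}{e_i}^2 .
\]
For a function $g$ on $M\times\mathbb R$, the Gauss formula gives
\begin{equation}\label{Lg}
Lg=\sum f_i\bar\nabla^2g(e_i,e_i)+P\,N(g).
\end{equation}
Next let $Z$ be an ambient vector field with tangential part $Z^\top$, and let
$w=\ip ZN$. Then
\begin{equation}\label{Dw}
w_i=\ip{\bar\nabla_iZ}{N}-\kappa_i\ip{Z}{e_i}.
\end{equation}
Differentiate again, and use the Codazzi equation and $\sum_if_ih_{ii;k}=e_k(\Psi)$.
With $\bar R$ the ambient curvature tensor, whose sign will not matter, we obtain
\begin{equation}\label{Lw}
\begin{split}
Lw+Qw={}&-Z^\top(\Psi)+\sum f_i\bar R(e_i,Z^\top,e_i,N)\\
&+\sum f_i\big(\ip{\bar\nabla^2_{ii}Z}{N}+\kappa_i\ip{\bar\nabla_NZ}{N}
-2\kappa_i\ip{\bar\nabla_iZ}{e_i}\big).
\end{split}
\end{equation}

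\section{Estimates for the Height and the Boundary Gradient}\label{s3}

Every admissible $w$ with $F[w]\ge\Psi(x,w)$ satisfies
\begin{equation}\label{comp}
w-u\le\max_{\partial\Omega}(w-u)^+ .
\end{equation}
Indeed, at a positive interior maximum of $w-u$ the gradients agree. So the
segment joining the $2$-jets of $u$ and $w$ is admissible there, and hence
nearby. Near that point, $F[w]-F[u]\ge0$ is therefore a linear elliptic
inequality for $w-u$. By the strong maximum principle the set of maximum points
is open, and \eqref{comp} follows. This argument needs only
$u\in C^2(\overline\Omega)$, so it also proves the uniqueness in Theorem
\ref{main}.

\begin{proposition}\label{C0}
We have $|u|\le C$ in $\Omega$ and $|Du|\le C$ on $\partial\Omega$.
\end{proposition}

\begin{proof}
We know that $u\le\max\varphi$, and \eqref{comp} with $w=\underline u$ bounds $u$
from below. Fix a uniform constant $\ell>\operatorname{osc}u$. On the strip
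$0\le d\le\varepsilon(e^{b\ell}-1)$ consider
\[
w^\pm(x)=\varphi(y)\pm b^{-1}\log(1+d(x)/\varepsilon),
\]
where $y\in\partial\Omega$ is the point nearest to $x$ and $b\ge1$.

On the cylinder $\partial\Omega\times\mathbb R$ put $q=\pm(t-\varphi(y))$ and
$k=e^{bq}-1$. The graph of $w^\pm$ is obtained by moving the part
$0\le q\le\ell$ of the cylinder a distance $\varepsilon k$ in the direction
$\nu$. Let $A_\varepsilon$ be its shape operator for the normal close to $\nu$.
This normal points upward for $w^-$ and downward for $w^+$. The operator $A_0$
has eigenvalues $(\kappa',0)$, and the first variation formula reads
\[
\partial_\varepsilon A_\varepsilon|_{\varepsilon=0}
=\operatorname{Hess}k+O(k)=e^{bq}\big(b^2\,dq\otimes dq+O(b)\big).
\]
Since $|dq|\ge1$ and $cI\le DF(A_0)\le CI$, condition \eqref{serrin} gives, for
small $\varepsilon$,
\[
F(A_\varepsilon)\ge\Psi(y,\varphi(y))+\varepsilon e^{bq}(cb^2-Cb)-C_b\varepsilon^2 .
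\]
On the other hand, $\Psi(x,w^-)\le\Psi(y,\varphi(y))+C\varepsilon e^{bq}$ because
$\Psi_t\ge0$. Fix $b$ large and then $\varepsilon$ small. Then $w^-$ is
admissible and $F[w^-]>\Psi(x,w^-)$. Also, since $\operatorname{tr}A_0>0$, the
graph of $w^+$ has negative mean curvature for the upward normal. Thus neither
$w^--u$ nor $u-w^+$ has a positive interior maximum. Both are nonpositive on the
boundary of the strip, so $w^-\le u\le w^+$, with equality on $\partial\Omega$.
\end{proof}

\section{The Global Gradient Estimate}\label{s4}

Take $Z=\partial_t$ in \eqref{Dw} and \eqref{Lw}. This field is parallel,
$Z^\top=\partial_t-\tau N$, and $\bar R$ vanishes when one of its arguments is
$\partial_t$. Using $\Psi_t\ge0$, the height bound and $1\le CT$, we get
\begin{equation}\label{tau}
\tau_i=-\kappa_it_i,\qquad L\tau\le(CT-Q)\tau .
\end{equation}

\begin{proposition}\label{C1}
We have $\tau\ge c$, that is, $|Du|\le C$ in $\overline\Omega$.
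\end{proposition}

\begin{proof}
By Proposition \ref{C0}, it suffices to bound $\tau$ from below at an interior
minimum of $\log\tau-Bt$ on $\Sigma$, for one uniform constant $B>0$. At such a
point $-\kappa_it_i=\tau_i=B\tau t_i$. So $\kappa_i<0$ whenever $t_i\ne0$, and
Lemma \ref{alg}(c) gives $\|\nabla t\|^2\ge cT(1-\tau^2)$. Since $Lt=P\tau\ge0$,
\[
0\le L(\log\tau-Bt)\le CT-B^2\|\nabla t\|^2\le\big(C-cB^2(1-\tau^2)\big)T .
\]
For large $B$ this forces $\tau^2\ge1/2$.
\end{proof}

\section{Second Derivative Estimates at the Boundary}\label{s5}

We work on a collar $\Sigma_0=\Sigma\cap\{d\le d_0\}$ with the barrier
$v=d-Kd^2$, where $K\ge1$ and $4Kd_0\le1$. Since
$|\nabla d|^2=1-\ip\nu N^2\ge\tau^2$, we have $c\le|\nabla v|\le1$. Let $H$ be
the restriction of $-\bar\nabla^2v$ to $T\Sigma$.

\begin{lemma}\label{barrier}
There are uniform constants $K,d_0,\delta>0$ such that, on $\Sigma_0$, the form
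$H-\delta I$ is admissible and
\[
F(H-\delta I)\ge\Psi,\qquad Lv\le-\delta T .
\]
\end{lemma}

\begin{proof}
Let $y$ be the nearest boundary point, and let $\mu_1\le\dots\le\mu_n$ be the
entries of $(\kappa'(y),0)$. The eigenvalues of $-\bar\nabla^2v$ are
$\mu_i+O(Kd)$ and $2K$. By interlacing, for large $K$ the $i$-th smallest
eigenvalue of $H$ is at least $\mu_i-CKd$. Testing $H$ on $\nabla d$ shows that
its largest eigenvalue is at least $2K\tau^2-C$. Fix $K$ so that this exceeds
$\mu_n+1$. By \eqref{serrin}, strict monotonicity and compactness,
\[
f(\mu_1,\dots,\mu_{n-1},\mu_n+1)\ge\Psi(y,\varphi(y))+c\ge\Psi(x,u(x))+c-Cd .
\]
This proves the first inequality for small $\delta$ and $d_0$. By concavity it
implies $\sum f_iH_{ii}\ge\delta T+P$. The second inequality now follows from
\eqref{Lg}, since $P\ge0$ and $|N(v)|\le1$.
\end{proof}

The next proposition is the main step. We write $D'$ for the part of the gradient
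orthogonal to $\nu$, and fix a uniform constant $\Lambda\ge1+\sup|Du|$.

\begin{proposition}\label{key}
Let $\psi\in C^2(\partial\Omega)$ satisfy $u_\nu\le\psi$ on $\partial\Omega$, and
extend it to be constant along normal geodesics. Then
\[
|D'(u-\varphi)|+(u_\nu-\psi)^+\le Cd\qquad\text{for }d\le d_0,
\]
where $C$ depends only on the data and on a bound for $|\psi|_{C^2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the test function.} Let $\xi_1,\dots,\xi_{n-1},\nu$ be one of
finitely many fixed local orthonormal frames of $M$ covering the collar. For
$a<n$ put
\[
z_a=\frac{\xi_a(u-\varphi)}{\Lambda+u_\nu},\qquad
z_n=\frac{u_\nu-\psi}{\Lambda+u_\nu},\qquad
\rho=\Big(\sum_{a<n}z_a^2+(z_n^+)^2\Big)^{1/2}.
\]
The function $\rho$ does not depend on the frame. It is uniformly bounded and
vanishes on $\partial\Sigma$. We must show that $\rho\le Cd$.

For all $a\le n$ we have $z_a=\ip{Z_a}N/\ip EN$, where
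\[
Z_a=-\xi_a-\xi_a(\varphi)\partial_t\quad(a<n),\qquad
Z_n=-\nu-\psi\partial_t,\qquad E=\Lambda\partial_t-\nu .
\]
Here $c\le\ip EN\le C$. Call a family of vectors \emph{uniformly independent} if
their lengths are at most $C$ and their Gram determinant is at least $c$. Since
$\Lambda+\psi\ge1$, the vectors $Z_1,\dots,Z_n,E$ have this property. Hence so do
\[
\zeta_a=\frac{Z_a-z_aE}{\ip EN},\qquad a=1,\dots,n,
\]
which are tangent to $\Sigma$. Apply \eqref{Dw} and \eqref{Lw} to the numerator
and denominator of $z_a$. The terms in $Q$ cancel, and we get
\begin{equation}\label{z}
\nabla z_a=-A\zeta_a+O(1),\qquad
|Lz_a|\le CT+C\sum f_i|\kappa_i|\big(1+|e_i(z_a)|\big).
\end{equation}
We also note that
\begin{equation}\label{tilt}
\zeta_a(d)=z_a/\ip EN\qquad\text{for }a<n .
\end{equation}

\emph{Step 2: the maximum point.} We claim that $e^{b\rho}-1\le Bv$ on $\Sigma_0$
if first $b\ge1$ and then $B$ are large. The constants below do not depend on $b$
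or $B$. The claim holds on $\partial\Sigma_0$ for large $B$. If it fails, then
$e^{b\rho}-1-Bv$ has a positive maximum at an interior point, where $\rho>0$. We
compute at this point.

Put $k=n$ if $z_n>0$ there, and $k=n-1$ otherwise. The point remains a local
maximum when $\rho$ is replaced by $(z_1^2+\dots+z_k^2)^{1/2}$, and we make this
replacement. After a constant orthogonal change of $Z_1,\dots,Z_k$, we have
$z_1=\rho$ and $z_2=\dots=z_k=0$ at the point. This change preserves \eqref{z},
and it preserves \eqref{tilt} if $k=n-1$. Now
\[
\nabla\rho=\nabla z_1,\qquad L\rho=Lz_1+\frac Y\rho,\qquad
\text{where }Y=\sum_{a=2}^k\|\nabla z_a\|^2 .
\]
Put $\lambda=Be^{-b\rho}/b$. For fixed $b$, it tends to infinity uniformly as
$B\to\infty$. The conditions for a maximum and Lemma \ref{barrier} give
\begin{equation}\label{max}
\nabla z_1=\lambda\nabla v,\qquad
Lz_1+\frac Y\rho+b\lambda^2\|\nabla v\|^2\le-\delta\lambda T .
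\end{equation}
For large $\lambda$, \eqref{z} and \eqref{max} yield
\begin{equation}\label{GS}
G:=\lambda T+\frac Y\rho+b\lambda^2\|\nabla v\|^2\le CS,\qquad
S:=\sum f_i|\kappa_i|(1+\lambda|v_i|).
\end{equation}
We shall contradict this by showing that $S/G$ can be made arbitrarily small. Let
$\theta=\lambda^{-1/2}+b^{-1/2}$. The definition of $G$, together with \eqref{z}
and $\rho\le C$, gives
\begin{equation}\label{two}
\sqrt T+\lambda\|\nabla v\|\le\theta\sqrt G,\qquad
\sum_{a\le k}\|A\zeta_a\|^2\le C\big(T+Y+\lambda^2\|\nabla v\|^2\big)\le CG .
\end{equation}
If $k=n$, the second inequality implies $Q\le CG$. Then the Cauchy--Schwarz
inequality gives $S\le\sqrt Q\,(\sqrt T+\lambda\|\nabla v\|)\le C\theta G$, as
required.

\emph{Step 3: the case $k=n-1$.} We first show that
\begin{equation}\label{m}
m^2T\le CG,\qquad m^2T\le C\big(T+Y+m^2\|\nabla v\|^2\big).
\end{equation}
Both inequalities are trivial if $m=1$. If $m\ge2$, consider the plane spanned by
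the two principal directions of Lemma \ref{alg}(e). The span of any $n-1$
uniformly independent tangent vectors contains a unit vector of this plane. So
one of these vectors, say $\zeta$, has a component of size at least $c$ along one
of the two directions. Therefore
\[
\|\zeta\|^2\ge cT,\qquad \|A\zeta\|^2\ge cm^2T .
\]
The family $\zeta_1,\dots,\zeta_{n-1}$ gives the first inequality of \eqref{m},
by \eqref{two}. The family $\nabla v,\zeta_2,\dots,\zeta_{n-1}$ gives the second,
by \eqref{z}. The latter family is uniformly independent because, by
\eqref{tilt}, $\nabla v$ is orthogonal to its other members.

Next, \eqref{tilt}, \eqref{max}, \eqref{z} and $A\ge-mI$ give
\[
c\lambda\rho\le\lambda\,\zeta_1(v)=\zeta_1(z_1)
=-\ip{A\zeta_1}{\zeta_1}+O(1)\le Cm .
\]
Thus $\lambda/m\le C/\rho$. This is the purpose of the denominator
$\Lambda+u_\nu$. Multiply the second inequality of \eqref{m} by $\lambda/m$.
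Since $\lambda m\|\nabla v\|^2\le\lambda^2\|\nabla v\|^2+m^2T\le CG$, we find
\[
\lambda mT\le C\Big(\lambda T+\frac Y\rho+\lambda m\|\nabla v\|^2\Big)\le CG .
\]
Finally, Lemma \ref{alg}(d), \eqref{two} and \eqref{m} give
\[
S\le C\varepsilon\lambda mT
+C_\varepsilon m\sqrt T\,\big(\sqrt T+\lambda\|\nabla v\|\big)
\le C(\varepsilon+C_\varepsilon\theta)\,G .
\]
Choose $\varepsilon$ small, then $b$ large, and then $B$ large. In both cases
this contradicts \eqref{GS}. The claim follows, and with it $\rho\le Cd$.
\end{proof}

\subsection{The Mixed Derivatives}
Differentiating $u=\varphi$ twice along $\partial\Omega$ bounds the tangential
second derivatives. Proposition \ref{key} with $\psi=\Lambda$ gives
$|D^2u(\xi_a,\nu)|\le C$ on $\partial\Omega$. In particular, $u_\nu$ is uniformly
Lipschitz on $\partial\Omega$.

For the rest of this section, $e_1,\dots,e_{n-1}$ is a local orthonormal frame of
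$\partial\Sigma$ that depends only on the data, and $e_n$ is the inner conormal.
We have just bounded all entries of $h$ on $\partial\Sigma$ except
\[
h_{nn}=\tau\ip{e_n}\nu^2D^2u(\nu,\nu)+O(1).
\]
Since $\operatorname{tr}h>0$, it remains to bound $h_{nn}$ from above.

\subsection{The Double Normal Derivative}
Let $\II$ be the vector valued second fundamental form of $\partial\Sigma$ in
$M\times\mathbb R$. It is of class $C^2$ and depends only on the data. The
restriction of $h$ to $T\partial\Sigma$ is $h'=\ip\II N$. Since $v=0$ on
$\partial\Sigma$, the restriction of $H$ is $\ip\II\nu$. We abbreviate
$\Psi(y,\varphi(y))$ to $\Psi(y)$.

The block diagonal matrix $h'\oplus h_{nn}$ is the average of $h$ and its
conjugate under $e_n\mapsto-e_n$. By concavity, $F(h'\oplus h_{nn})\ge\Psi$.
Lowering the last entry and using \eqref{f3} and Lemma \ref{alg}(a), we find a
unique $r(y)\le h_{nn}(y)$ with
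\[
F\big(h'(y)\oplus r(y)\big)=\Psi(y).
\]
By the implicit function theorem $r$ is continuous. Let $R=r(y_0)$ be its maximum
on $\partial\Omega$.

\begin{lemma}\label{R}
We have $R\le C$.
\end{lemma}

\begin{proof}
We may assume that $R$ is large. In this proof $T$, $P$ and $m$ are evaluated at
the matrix $h'(y_0)\oplus R$, so that $m\le C$. The derivative $DF$ at this
matrix is block diagonal, say $\gamma\oplus f_n$. By concavity, for $y$ in a
fixed neighborhood of $y_0$,
\begin{equation}\label{support}
\gamma\cdot\big(h'(y)-h'(y_0)\big)\ge F(h'(y)\oplus R)-\Psi(y_0)
\ge\Psi(y)-\Psi(y_0).
\end{equation}
Let $N(y,s)$ be the upward normal that corresponds to the gradient
$D'\varphi(y)+s\nu$, and put
\[
V(y)=\sum_{a,b<n}\gamma_{ab}\II_{ab}(y),\qquad
\Phi(y,s)=\frac{\ip{V(y)}{N(y,s)}-\Psi(y)}T .
\]
Since $|\gamma|\le T$ and $T\ge c$, the function $\Phi$ is uniformly bounded in
$C^2$. By \eqref{support}, $\Phi(y,u_\nu(y))$ has a minimum at $y_0$.

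At $y_0$, Lemma \ref{barrier} and concavity give
$(\gamma\oplus f_n)\cdot H\ge\delta T+P$. Thus
\[
\ip V\nu\ge\delta T+P-Cf_n,\qquad \ip VN=P-Rf_n .
\]
We have $\partial_sN=-\tau(\nu-\ip\nu NN)$ and $P\ge0$. Hence, at
$(y_0,u_\nu(y_0))$,
\[
-\Phi_s\ge\tau\Big(\delta-\frac{(C+R)f_n}T\Big)\ge c ,
\]
where the last step holds for large $R$ by Lemma \ref{alg}(d).

Take coordinates on $\partial\Omega$ centered at $y_0$. Taylor's formula and the
Lipschitz bound for $u_\nu$ give
\[
0\le\Phi_y\cdot y+\Phi_s\,\big(u_\nu(y)-u_\nu(y_0)\big)+C|y|^2 .
\]
So, in a fixed neighborhood of $y_0$, the function $u_\nu$ lies below a quadratic
polynomial with bounded coefficients, with equality at $y_0$. Join this
polynomial to the constant $\Lambda$ by a cutoff function. We obtain
$\psi\ge u_\nu$ on $\partial\Omega$ with $|\psi|_{C^2}\le C$ and
$\psi(y_0)=u_\nu(y_0)$. Proposition \ref{key} now gives
$D^2u(\nu,\nu)(y_0)\le C$. Hence $R\le h_{nn}(y_0)\le C$.
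\end{proof}

Let $R_1$ be the bound of Lemma \ref{R}. The matrices $h'(y)\oplus R_1$ satisfy
$F\ge\Psi(y)$, so they lie in a fixed compact set of admissible matrices. Hence
there is a uniform $\varepsilon>0$ such that
\[
F\big((h'-\varepsilon I)\oplus(R_1+1)\big)>\Psi=F(h).
\]
The bound on the mixed entries gives
$h\ge(h'-\varepsilon I)\oplus(h_{nn}-C/\varepsilon)$. As $F$ is increasing,
$h_{nn}\le R_1+1+C/\varepsilon$. We have proved that
\begin{equation}\label{bdry}
|A|\le C\qquad\text{on }\partial\Sigma .
\end{equation}

\section{The Global Second Derivative Estimate}\label{s6}

\begin{proposition}\label{C2}
We have $|D^2u|\le C$ in $\overline\Omega$.
\end{proposition}

\begin{proof}
Let $\kappa_1$ be the largest principal curvature. Since $\sum\kappa_i>0$, we
have $|\kappa_i|\le n\kappa_1$. Fix a uniform $a>0$ with $\tau\ge2a$. By
\eqref{bdry}, it suffices to bound $\kappa_1$ at an interior maximum of
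\[
\omega=\log\kappa_1-\log(\tau-a)+B\chi ,
\]
for one uniform constant $B\ge1$. We may assume that $\kappa_1\ge B$ there. The
constants below do not depend on $B$.

Extend $e_1$ to a field $\xi$, smooth in the coordinates of $M$, with
$\nabla\xi=0$ at the point. Replace $\kappa_1$ in $\omega$ by
$h(\xi,\xi)/|\xi|^2$. The maximum persists, and at the point this function has
derivatives $h_{11;i}$ and $h_{11;ii}$. Suppose first that $u\in C^4(\Omega)$.

The Gauss, Codazzi and Ricci equations give
\[
h_{1i;1}=h_{11;i}+O(1),\qquad
h_{11;ii}=h_{ii;11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(\kappa_1).
\]
Differentiating the equation twice gives
$\sum f_ih_{ii;11}=-D^2F(\nabla_1h,\nabla_1h)+O(\kappa_1)$. By \eqref{Lg} and the
gradient bound, $L\chi\ge cT-CP$. Put $p_i=h_{11;i}/\kappa_1$ and
$q_i=\tau_i/(\tau-a)$. Using \eqref{tau} and $\tau/(\tau-a)\ge1+a$, we obtain
\begin{equation}\label{Lomega}
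\begin{split}
0\ge L\omega\ge{}&(\kappa_1-CB)P+aQ+(cB-C)T\\
&-\kappa_1^{-1}D^2F(\nabla_1h,\nabla_1h)+\sum f_i(q_i^2-p_i^2).
\end{split}
\end{equation}
Since $\nabla\omega=0$, we have $p_i=q_i-B\chi_i$, and so
$|p_i|+|q_i|\le C\kappa_1$.

We estimate the second line of \eqref{Lomega} one index at a time. If
$f_i\kappa_1^2\le4Q$, then
\[
f_i(q_i^2-p_i^2)\ge-CB\kappa_1f_i\ge-CBQ/\kappa_1 .
\]
If $f_i\kappa_1^2>4Q$, then $f_i>4f_1$ and $|\kappa_i|<\kappa_1/2$. The terms
$(1,i)$ and $(i,1)$ of \eqref{D2F} then contribute
\[
\frac{2(f_i-f_1)}{\kappa_1(\kappa_1-\kappa_i)}\,h_{1i;1}^2
\ge f_i\big(p_i+O(\kappa_1^{-1})\big)^2\ge f_ip_i^2-Cf_i .
\]
The rest of $-D^2F$ is nonnegative. Therefore
\[
0\ge(\kappa_1-CB)P+(a-CB/\kappa_1)Q+(cB-C)T .
\]
Fix $B$ with $cB>C$. Since $P,Q\ge0$, it follows that $\kappa_1\le CB/a$.

If $u$ is only in $C^3\cap W^{4,p}_{\rm loc}$, the commutation formula and the
twice differentiated equation hold almost everywhere as tensor identities. They
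eliminate the fourth derivatives from $L\omega$. So $L\omega$ has a continuous
representative, and this is the function that we estimated. Bony's maximum
principle \cite{Bo} states that $\operatorname{ess\,lim\,inf}L\omega\le0$ at a
local maximum of $\omega\in W^{2,p}$, $p>n$. Hence \eqref{Lomega} remains valid.
\end{proof}

\section{Existence by the Continuity Method}\label{s7}

We use two standard results. The first is linear regularity theory
\cite[Chapters 6 and 9]{GT}, applied to difference quotients. If $f,\Psi\in C^2$,
an admissible solution in $C^{2,\gamma}(\overline\Omega)$, $\gamma>0$, belongs to
$C^{3,\beta}(\overline\Omega)\cap W^{4,p}_{\rm loc}(\Omega)$ for all $\beta<1$
and $p<\infty$, with the corresponding estimates. It belongs to
$C^{4,\alpha}(\overline\Omega)$ if $f$ and $\Psi$ are locally $C^{2,\alpha}$.

The second is the Evans--Krylov estimate up to the boundary
(\cite[Section 17.8]{GT}, \cite{Sa}). Consider a uniformly elliptic equation that
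is concave in the Hessian and Lipschitz in the other variables, with $C^3$
boundary and boundary values. Then a $C^2(\overline\Omega)$ bound for a solution
implies a $C^{2,\gamma}(\overline\Omega)$ bound, for some $\gamma>0$. In our case
the shape operators lie in a fixed compact set of admissible matrices. We may
replace $F$ by the infimum of its tangent planes over that set, which is concave
and uniformly elliptic. Propositions \ref{C0}, \ref{C1} and \ref{C2} therefore
give
\begin{equation}\label{apriori}
|u|_{C^{3,\alpha}(\overline\Omega)}\le C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Only existence remains to be shown. We need a path of problems along which the
Serrin condition and a subsolution persist. By approximation we may take $\chi$
smooth. Put $\mu=(\kappa',0)$, so that $f(2\mu)>\Psi_0$ by Lemma \ref{alg}(a).
Let $u_0=\varepsilon\chi-C_0$, with $\varepsilon>0$ so small that
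$f(2\mu-2\kappa[u_0])\ge\Psi_0$ on $\partial\Omega$, and $C_0$ so large that
$u_0\le\varphi$. The curvatures $\kappa[u_0]$ are positive, so by \eqref{f3} there
is $s_0\ge1$ with
\begin{equation}\label{start1}
f(s_0\kappa[u_0])\ge\Psi(x,u_0)\qquad\text{in }\overline\Omega .
\end{equation}
Lemma \ref{alg}(a) gives $Df(s_0\mu)\cdot(\mu-\kappa[u_0])\ge0$. Hence, by
concavity,
\begin{equation}\label{start2}
f(s_0\kappa[u_0])\le f(s_0\mu)\qquad\text{on }\partial\Omega .
\end{equation}

Consider the problems
\begin{equation}\label{path}
\begin{aligned}
f(s\kappa[u])&=(1-\theta)f(s_0\kappa[u_0])+\theta\Psi(x,u)&&\text{in }\Omega,\\
u&=(1-\theta)u_0+\theta\varphi&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
First keep $s=s_0$ and let $\theta$ run from $0$ to $1$. By \eqref{start1}, $u_0$
is a subsolution. The Serrin condition follows from \eqref{start2}, from
$f(s_0\mu)\ge f(\mu)\ge\Psi(y,\varphi)$, and from $u_0\le\varphi$. Then keep
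$\theta=1$ and let $s$ run from $s_0$ to $1$. By Lemma \ref{alg}(a),
$\underline u$ is now a subsolution and the Serrin condition still holds.

Along the whole path the right hand side is $C^2$, is nondecreasing in $u$, and
takes values in $[\Psi_0,\sup f)$. Our estimates used $\Psi_0$ only as a lower
bound for which \eqref{f2} and \eqref{f3} hold. Moreover, $s\kappa[u]$ is the
curvature vector of the graph of $u/s$ over $(M,s^{-2}\sigma)$. So \eqref{path}
is a compact family of problems of the form \eqref{DP}, and \eqref{apriori} holds
uniformly.

It follows that the set of parameters for which \eqref{path} has an admissible
solution in $C^{2,\alpha}(\overline\Omega)$ is closed. It is open by the implicit
function theorem, because the linearized operator is elliptic with zeroth order
coefficient $-\theta\Psi_t\le0$. It contains the initial point, where $u_0$ is a
solution. Hence it contains $s=\theta=1$.
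\end{proof}

\begin{remark}\label{example}
For $f\in C^2$ the solution need not be $C^{4,\alpha}$, even under all the
hypotheses of \cite{LC}. Choose an even $g\in C^2(\mathbb R)$ with $g(0)=0$ and
$0<g''(s)\le e^{-|s|}/2$, such that $g''$ is H\"older continuous on no interval.
On $\Gamma=\{\kappa_1+\kappa_2>0\}$ let
\[
f=\kappa_1+\kappa_2-g(\kappa_1-\kappa_2).
\]
Then $f$ is concave, $\frac12\le f_i\le\frac32$, $P\ge f-\frac12$, and $f\le0$ on
$\partial\Gamma$. Let $\Omega=\{|x|<\frac14\}\subset\mathbb R^2$, $\varphi=0$ and
$\Psi=1+|x|^2$. The Serrin condition holds since $f(4,0)\ge2$, and a cap of the
unit sphere is a subsolution.

By uniqueness the solution is radial. The difference $s$ of its two principal
curvatures vanishes at the origin. It does not vanish identically, since the
graph would then be spherical and $\Psi$ constant. So $s$ has nonzero derivative
at some positive radius. If $u$ were $C^{4,\alpha}$, the identity
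$g(s)=\kappa_1+\kappa_2-\Psi$ near that radius would make $g$ of class
$C^{2,\alpha}$ on an interval, a contradiction.
\end{remark}

\end{document}
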